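\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\DD}{{\cal D}}
\renewcommand{\d}{\,{\rm d}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\dist}{\mathop{\mathrm{dist}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\proof}{{\noindent \bf Proof:\ }}
\def\QED{\mbox{}\hfill$\Box$}

\begin{document}

\title{A short proof of the pseudospectral bounds for skew-symmetric
perturbations of the harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Psi(\epsilon)^{-1}$ be the largest norm, on the imaginary axis, of the
resolvent of $H_\epsilon=-\partial_x^2+x^2+i\epsilon^{-1}f(x)$. Gallagher,
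Gallay and Nier proved that $\Psi(\epsilon)$ is comparable to
$\epsilon^{-2/(k+4)}$ when $f$ is a Morse function that behaves like $|x|^{-k}$
at infinity. We give an elementary proof of this theorem. The pigeonhole
principle provides an interval on which a quasimode is almost constant.
Dividing the equation by the quasimode, we obtain an estimate for $f'$ in which
the spectral parameter no longer appears. The same estimate gives the general
lower bound that these authors derived by hypocoercivity, without its
logarithmic loss.
\end{abstract}

\section{Introduction}\label{intro}

A large conservative term can make a dissipative system relax much faster,
although it dissipates nothing by itself. A basic model for this effect,
suggested by the stability theory of two-dimensional vortices, is the operator
\begin{equation}\label{Heps}
  H_\epsilon \,=\, -\partial_x^2+x^2+\frac{i}{\epsilon}f(x)~,\qquad \epsilon>0~,
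\end{equation}
in $L^2(\R)$, with domain $\DD=\{u\in H^2(\R)\,;\,x^2u\in L^2(\R)\}$. Its study
was carried out by Gallagher, Gallay and Nier \cite{GGN}, who introduced the
quantities
\[
  \Sigma(\epsilon)\,=\,\inf\Re\sigma(H_\epsilon)~,\qquad
  \Psi(\epsilon)\,=\,\Bigl(\,\sup_{\lambda\in\R}
  \|(H_\epsilon-i\lambda)^{-1}\|\Bigr)^{-1}~.
\]
The purpose of this note is to give a short proof of their estimates on
$\Psi(\epsilon)$.

Let us first record the elementary facts that we need. Throughout,
$\|\cdot\|$ is the norm of $L^2(\R)$, and $f:\R\to\R$ is a $C^1$ function with
$|f'(x)|\le C(1+|x|)$. This condition holds in both theorems below. For
$u\in\DD$ and $\lambda\in\R$ we have
\begin{equation}\label{energy}
  \|u\|^2\,\le\,\|u'\|^2+\|xu\|^2\,=\,\Re\langle(H_\epsilon-i\lambda)u,u\rangle
  \,\le\,\|(H_\epsilon-i\lambda)u\|\,\|u\|~.
\end{equation}
The operator $H_\epsilon-i\lambda$ has a compact inverse. This is standard
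when $f$ is bounded, and the general case is recalled in
Appendix~\ref{appendix}. Hence
\begin{equation}\label{Psiinf}
  \Psi(\epsilon)\,=\,\inf\Bigl\{\frac{\|(H_\epsilon-i\lambda)u\|}{\|u\|}\,;\,
  \lambda\in\R\,,~u\in\DD\setminus\{0\}\Bigr\}\,\ge\,1~.
\end{equation}
Taking for $u$ an eigenfunction and for $\lambda$ the imaginary part of its
eigenvalue, we see that $\Sigma(\epsilon)\ge\Psi(\epsilon)$.

The main theorem of \cite{GGN} concerns the following class of functions.

\begin{hypothesis}\label{hypf}
The function $f$ belongs to $C^3(\R,\R)$, and:\\[1mm]
i) $f'$ and $f''$ have no common zero;\\[1mm]
ii) for some $k>0$ and $C>0$, one has
$|\partial_x^j(f(x)-|x|^{-k})|\le C|x|^{-k-j-1}$ whenever $|x|\ge1$ and
$0\le j\le3$.
\end{hypothesis}

\begin{theorem}[{\cite[Theorem~1.8]{GGN}}]\label{thm1}
Under Hypothesis~\ref{hypf}, there is a constant $M\ge1$ such that
\begin{equation}\label{sharp}
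  M^{-1}\epsilon^{-\frac{2}{k+4}}\,\le\,\Psi(\epsilon)\,\le\,
  M\epsilon^{-\frac{2}{k+4}}~,\qquad 0<\epsilon\le1~.
\end{equation}
\end{theorem}

The other principal result of \cite{GGN} compares $H_\epsilon$ with a
self-adjoint operator, without prescribing the shape of $f$. We prove it in a
slightly stronger form.

\begin{theorem}\label{thm2}
Let $f\in C^3(\R,\R)$ have bounded second and third derivatives. Suppose that,
for some $M_1>0$ and $\nu\in(0,1/2]$,
\begin{equation}\label{coercive}
  \|u'\|^2+\|xu\|^2+\delta^{-2}\|f'u\|^2\,\ge\,M_1\delta^{-2\nu}\|u\|^2~,
  \qquad u\in\DD~,\quad 0<\delta\le1~.
\end{equation}
Then there is a constant $M_2>0$ such that
$\Sigma(\epsilon)\ge\Psi(\epsilon)\ge M_2\,\epsilon^{-\nu}$ for
$0<\epsilon\le1$.
\end{theorem}

In \cite[Theorem~1.5]{GGN}, which is proved by Villani's method \cite{Vi}, the
lower bound for $\Psi(\epsilon)$ is smaller by a factor $\log(2/\epsilon)$.
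Similar losses have been removed in related problems by means of time-dependent
weights \cite{WZ}. Our argument is stationary, and no logarithm arises.

The difficulty in Theorem~\ref{thm1} is to obtain a lower bound that is uniform
in $\lambda$. In \cite{GGN} this is achieved by a dyadic decomposition, further
partitions of unity adapted to the position of $\epsilon\lambda$ relative to
the critical values of $f$, and subelliptic estimates for model operators. Two
more elementary methods were later developed for related operators. The first
one tests the equation against the solution multiplied by a substitute for the
sign of $f-\epsilon\lambda$. It was used by Li, Wei and Zhang \cite{LWZ} for
the Oseen vortex, and by Coti Zelati and Gallay \cite{CZG} for shear flows; see
\cite{ABM} for a recent development. It requires either a discussion of cases
in $\lambda$ or uniform information on the neighborhoods of all level sets of
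$f$.

The second method, due to Wei \cite[Section~4]{Wei}, is the closest to ours.
For an operator $H=-\partial_x^2+iW$ on the circle, Wei shows that the infimum
$\mu$ of $\|Hu\|/\|u\|$ is attained at a solution of $Hu=\mu\bar u$. He then
controls the zeros and the logarithmic derivative of $u$ near a maximum of
$|u|$ by comparison arguments for a Riccati equation, and deduces a local $L^2$
bound for a primitive of $W$. The idea of using the Riccati equation to
estimate the potential in a weak norm is therefore his, and
Proposition~\ref{local} below is a counterpart of his Lemma~4.3.

What we add is the observation that the minimizer and the comparison arguments
can both be dispensed with. For {\em any} quasimode, the energy inequality
\eqref{energy} must hold on one interval of a regular subdivision of $\R$, and
this alone keeps the quasimode away from zero on that interval. Selecting good
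intervals in this way is a familiar device, see for instance \cite{Ko}. Here it
also locates the interval, thanks to the term $x^2$. The resulting proof uses
the Cauchy--Schwarz inequality and integration by parts. It involves no level
set of $f$, no model operator, and no distinction between values of $\lambda$.
For the same reason, it does not address the finer $\lambda$-dependent bounds
of \cite[Proposition~4.1]{GGN}.

\medskip
Section~\ref{seclocal} contains the local estimate. Theorem~\ref{thm1} is
deduced from it in Section~\ref{resolvent}, and Theorem~\ref{thm2} in
Section~\ref{variational}. In these sections, $c$ and $C$ denote positive
constants that do not depend on $\epsilon$. We fix once and for all a
nonnegative function $\chi\in C_0^\infty((0,1))$ with $\|\chi\|=1$, and for an
interval $J=[a,a+\ell]$ we write $\chi_J(x)=\chi((x-a)/\ell)$.

\section{Local estimates}\label{seclocal}

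The following statement says that, if $\Psi(\epsilon)$ is not large, then $f'$
is small in a weak sense on an interval that is neither too short nor too far
from the origin.

\begin{proposition}\label{local}
Let $\epsilon>0$ and $h=\frac13\Psi(\epsilon)^{-1/2}$, so that
$0<h\le\frac13$. There is a closed interval $I\subset[-2/h,2/h]$ of length $h$
such that
\begin{equation}\label{key}
  \Bigl|\int_I f'\varphi\d x\Bigr|\,\le\,2\epsilon\,\|\varphi''\|_{L^\infty}
\end{equation}
for every $\varphi\in C^2(\R,\R)$ supported in $I$.
\end{proposition}

\proof Since $h^2\Psi(\epsilon)<1/5$, formula \eqref{Psiinf} provides
$\lambda\in\R$ and $u\in\DD\setminus\{0\}$ such that
$g=(H_\epsilon-i\lambda)u$ satisfies $h^2\|g\|\le\|u\|/5$. By \eqref{energy},
\[
  h^2\|u'\|^2+h^2\|xu\|^2+h^4\|g\|^2\,\le\,
  \Bigl(\frac15+\frac1{25}\Bigr)\|u\|^2\,<\,\frac14\|u\|^2~.
\]
Consequently, one of the intervals $I=[nh,(n+1)h]$, $n\in\Z$, satisfies
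\begin{equation}\label{good}
  \int_I\Bigl(h^2|u'|^2+h^2x^2|u|^2+h^4|g|^2\Bigr)\d x\,<\,
  \frac14\int_I|u|^2\d x~.
\end{equation}
Normalize $u$ so that $\max_I|u|=1$. The right-hand side of \eqref{good} is
then at most $h/4$, hence $(\int_I|u'|\d x)^2\le h\int_I|u'|^2\d x\le1/4$. It
follows that $|u|\ge1/2$ on $I$.

We may thus define $p=u'/u\in H^1(I)$ and $q=g/u\in L^2(I)$, and \eqref{good}
gives
\begin{equation}\label{pq}
  \int_I\Bigl(h^2|p|^2+h^2x^2+h^4|q|^2\Bigr)\d x\,\le\,h~.
\end{equation}
In particular $I$ contains a point with $|x|\le1/h$, so that
$I\subset[-2/h,2/h]$. By \eqref{pq} and the Cauchy--Schwarz inequality, we also
have
\begin{equation}\label{L1}
  \int_I|p|\d x\,\le\,1~,\qquad \int_I\bigl(|p|^2+|q|\bigr)\d x\,\le\,\frac2h~.
\end{equation}

Now divide the equation $(H_\epsilon-i\lambda)u=g$ by $u$, and take imaginary
parts. As $u''/u=p'+p^2$, we find
\[
  \frac{f}{\epsilon}-\lambda\,=\,\Im\,(p'+p^2+q)\quad\hbox{almost everywhere on }I~.
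\]
Multiply this identity by $\varphi'$ and integrate by parts. Since
$\int_I\varphi'\d x=0$, the parameter $\lambda$ drops out:
\[
  \frac1\epsilon\int_If'\varphi\d x\,=\,
  \Im\int_I\Bigl(p\,\varphi''-(p^2+q)\,\varphi'\Bigr)\d x~.
\]
Finally $\|\varphi'\|_{L^\infty}\le\frac h2\|\varphi''\|_{L^\infty}$, because
$\varphi'$ vanishes at both ends of $I$. Thus \eqref{key} follows from
\eqref{L1}. \QED

\section{Resolvent estimates}\label{resolvent}

In this section we prove Theorem~\ref{thm1}. By Hypothesis~\ref{hypf}-ii) with
$j=1$, there is $L\ge1$ such that
\begin{equation}\label{far}
  |f'(x)|\,\le\,C|x|^{-k-1}\quad\hbox{if }|x|\ge1~,\qquad
  |f'(x)|\,\ge\,c\,|x|^{-k-1}\quad\hbox{if }|x|\ge L~.
\end{equation}
The zeros of $f'$ are simple and lie in $(-L,L)$. They therefore form a finite
set $Z$, with $N$ elements say, and
\begin{equation}\label{near}
  |f'(x)|\,\ge\,c\,\min\{1,\dist(x,Z)\}\quad\hbox{if }|x|\le L~.
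\end{equation}

\medskip\noindent{\bf The lower bound.} Let $h$ and $I$ be as in
Proposition~\ref{local}, and cut $I$ into $N+1$ intervals of equal length. One
of them has no point of $Z$ in its interior, and we call $J$ its middle third.
This interval has length $\ell=h/(3N+3)$ and lies at distance at least $\ell$
from $Z$. Since $J\subset[-2/h,2/h]$ and $h\le1$, estimates \eqref{far} and
\eqref{near} show that
\[
  |f'|\,\ge\,c\,\min\{\ell,(h/2)^{k+1}\}\,\ge\,c'h^{k+1}\quad\hbox{on }J~.
\]
As $f'$ does not change sign on $J$, inequality \eqref{key} with
$\varphi=\chi_J$ yields
\[
  c'h^{k+1}\,\ell\,\|\chi\|_{L^1}\,\le\,2\epsilon\,\ell^{-2}\|\chi''\|_{L^\infty}~.
\]
Hence $h^{k+4}\le C\epsilon$. Since $\Psi(\epsilon)=(3h)^{-2}$, this is the
lower bound in \eqref{sharp}.

\medskip\noindent{\bf The upper bound.} As in \cite{GGN}, it is enough to
consider a bump function. Set $\ell=\epsilon^{1/(k+4)}\le1$, and take
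\[
  J\,=\,[\ell^{-1},\ell^{-1}+\ell]~,\qquad u\,=\,\chi_J~,\qquad
  \lambda\,=\,f(\ell^{-1})/\epsilon~.
\]
Then $\|u''\|=\ell^{-2}\|\chi''\|\,\|u\|$. For $x\in J$ we have
$x^2\le4\ell^{-2}$, and the first inequality in \eqref{far} gives
$|f(x)/\epsilon-\lambda|\le C\ell^{k+2}/\epsilon=C\ell^{-2}$. Thus
$\|(H_\epsilon-i\lambda)u\|\le C\ell^{-2}\|u\|$, and \eqref{Psiinf} implies
$\Psi(\epsilon)\le C\epsilon^{-2/(k+4)}$. This completes the proof of
Theorem~\ref{thm1}. \QED

\begin{remark}
The argument uses only that $f\in C^1$, that $Z$ is finite, and that
\eqref{far}, \eqref{near} hold. It is unchanged if the minimum in \eqref{near}
is raised to the power $k+1$. So \eqref{sharp} remains true in the presence of
degenerate critical points, provided $f'$ vanishes there to order at most
$k+1$.
\end{remark}

\section{Variational estimates}\label{variational}

We now prove Theorem~\ref{thm2}, using the interval $I$ of
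Proposition~\ref{local} to build a test function for \eqref{coercive}. We have
$\|\chi_I\|^2=h$, and we set
\[
  A\,=\,\frac{\|f'\chi_I\|}{\|\chi_I\|}~.
\]
There is a point of $I$ where $|f'|\le A$, hence $|f'|\le A+Ch$ on $I$, because
$f''$ is bounded. As $f'''$ is bounded too and $h\le1$, the $C^2$ function
$\varphi=\chi_I^2f'$ satisfies
\[
  |\varphi''|\,=\,\bigl|(\chi_I^2)''f'+2(\chi_I^2)'f''+\chi_I^2f'''\bigr|
  \,\le\,C\bigl(Ah^{-2}+h^{-1}\bigr)~.
\]
For this choice of $\varphi$, estimate \eqref{key} gives
$hA^2\le C\epsilon(Ah^{-2}+h^{-1})$. By Young's inequality,
\[
  \frac{A^2}{\epsilon}\,\le\,C\bigl(h^{-2}+\epsilon h^{-6}\bigr)~.
\]
We next apply \eqref{coercive} with $u=\chi_I$ and $\delta=\sqrt\epsilon$.
Dividing by $\|\chi_I\|^2$ and recalling that $|x|\le2/h$ on $I$, we obtain
\[
  M_1\epsilon^{-\nu}\,\le\,\frac{\|\chi'\|^2+4}{h^2}+\frac{A^2}{\epsilon}
  \,\le\,C\,\Psi(\epsilon)\bigl(1+\epsilon\Psi(\epsilon)^2\bigr)~.
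\]
If $\epsilon\Psi(\epsilon)^2\le1$, this gives
$\Psi(\epsilon)\ge M_1\epsilon^{-\nu}/(2C)$. Otherwise
$\Psi(\epsilon)>\epsilon^{-1/2}\ge\epsilon^{-\nu}$. Since
$\Sigma(\epsilon)\ge\Psi(\epsilon)$, Theorem~\ref{thm2} is proved. \QED

\appendix
\section{Appendix}\label{appendix}

Theorem~\ref{thm2} allows $f$ to grow quadratically, so we check that
$H_\epsilon-i\lambda$ has a compact inverse under the sole assumption
$|f'(x)|\le C(1+|x|)$. Here $\epsilon$ and $\lambda$ are fixed, and constants
may depend on them. For $t\in[0,1]$, let $V_t=x^2+it(f/\epsilon-\lambda)$ and
$L_t=-\partial_x^2+V_t$. If $u\in C_0^\infty(\R)$, an integration by parts
gives
\[
  \|L_tu\|^2\,=\,\|u''\|^2+\|V_tu\|^2+2\|xu'\|^2+2\Re\int_\R V_t'\,u\,\bar u'\d x~.
\]
The last term is bounded in modulus by $C\|u'\|(\|u\|+\|xu\|)$, hence by
$C\|L_tu\|^2$, because \eqref{energy} also holds for $L_t$. As $|V_t|\ge x^2$,
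it follows that
\[
  \|u\|+\|u''\|+\|x^2u\|\,\le\,C\|L_tu\|~,
\]
uniformly in $t$. By density, this holds for all $u\in\DD$.

Equip $\DD$ with the norm on the left-hand side. The operators
$L_t:\DD\to L^2(\R)$ are bounded, depend continuously on $t$, and are uniformly
bounded below. The set of $t$ for which $L_t$ is invertible is therefore both
open and closed in $[0,1]$. It contains $0$, since $L_0$ is the harmonic
oscillator. So $L_1=H_\epsilon-i\lambda$ is invertible, and its inverse is
compact in $L^2(\R)$ because the embedding $\DD\subset L^2(\R)$ is compact.

\begin{thebibliography}{9}

\bibitem{ABM} V.~Arnaiz, J.-F.~Bony and L.~Michel, Semiclassical
Schr\"odinger operators with purely imaginary potential, arXiv:2607.07301
(2026).

\bibitem{CZG} M.~Coti Zelati and Th.~Gallay, Enhanced dissipation and Taylor
dispersion in higher-dimensional parallel shear flows, {\em J. London Math.
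Soc.} {\bf 108} (2023); arXiv:2108.11192.

\bibitem{GGN} I.~Gallagher, Th.~Gallay and F.~Nier, Spectral asymptotics for
large skew-symmetric perturbations of the harmonic oscillator, {\em Int. Math.
Res. Not.} (2009); arXiv:0809.0574. Statement numbers refer to the arXiv
version.

\bibitem{Ko} O.~Kovrijkine, Some results related to the Logvinenko--Sereda
theorem, {\em Proc. Amer. Math. Soc.} {\bf 129} (2001).

\bibitem{LWZ} T.~Li, D.~Wei and Z.~Zhang, Pseudospectral and spectral bounds
for the Oseen vortices operator, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 53}
(2020); arXiv:1701.06269.

\bibitem{Vi} C.~Villani, Hypocoercivity, {\em Mem. Amer. Math. Soc.} {\bf 202}
(2009), no.~950.

\bibitem{Wei} D.~Wei, Diffusion and mixing in fluid flow via the resolvent
estimate, {\em Sci. China Math.} {\bf 64} (2021); arXiv:1811.11904. Statement
numbers refer to the arXiv version.

\bibitem{WZ} D.~Wei and Z.~Zhang, Enhanced dissipation for the Kolmogorov flow
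via the hypocoercivity method, {\em Sci. China Math.} {\bf 62} (2019).

\end{thebibliography}

\end{document}
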